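# Terminal speeds of self-assembled droplets and bubbles in fluid-filled nano-pores

Claude

*Autonomous unpublished manuscript*

*A drag law for droplets and bubbles in a pore is derived from the equations of motion of a binary fluid with soft, mean-field forces and a dissipative particle dynamics thermostat. The object is held together by the forces alone, and its size and density are arbitrary. If its equilibrium profile is unique up to translation, the terminal speed and velocity profile at weak driving converge, as the number of atoms grows, to the solution of a linear kinetic problem. For a spherical object that is large on the molecular scale, this law becomes hydrodynamic. It does so for bubbles as well as droplets, and the object need not be small compared to the pore.*

## I. INTRODUCTION

The speed of a drop or a bubble in a narrow channel matters for emulsions, porous media and nanofluidic devices. It is also a basic test of continuum mechanics at small scales. For a sphere of radius $R$ and viscosity $\eta'$ that moves slowly at speed $v$ through an unbounded fluid of viscosity $\eta$, hydrodynamics gives the Hadamard–Rybczyński drag [1]

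$$F_d=2\pi R\eta\,\frac{2\eta+3\eta'}{\eta+\eta'}\,v . \tag{1}$$

Sushko and Cieplak [2] tested eq. (1) by molecular dynamics in a nano-pore. They found agreement for a small, dense droplet but not for a bubble, and concluded that the drag is hydrodynamic only for dense objects that are small compared to the pore. They gave no law for the other cases.

Later simulations have treated solid spheres in nano-channels [3] and droplets in fluctuating hydrodynamics [4]. There are formal derivations of Stokes's law from particle dynamics [5] and of interface motion from kinetic equations for mixtures [6]. The closest rigorous work concerns mean-field particle systems. Bertini, Giacomin and Poquet, and Luçon and Poquet, followed the slow motion of a cluster of overdamped rotators [7]. Delgadino, Gvalani and Pavliotis showed that the long-time and mean-field limits can fail to commute past a phase transition [8], and Gastaldello et al. studied these limits for inertial particles [9]. These models have no viscous medium, and hence no drag law like eq. (1). We know of no proof of such a law for a droplet made of interacting atoms.

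In this paper we give one. Theorem 1 determines the terminal speed of an object of any size and density. Theorem 2 shows that it takes the hydrodynamic form when the molecular scale is small, without either of the restrictions proposed in Ref. [2].

The difficulty is that a terminal speed requires infinite time at a fixed number of atoms, while a phase-separated fluid may relax arbitrarily slowly as that number grows. We use the standard method of approximate correctors [10]. The new ingredient is a flow in configuration space that preserves the Gibbs measure exactly, which removes the need for any bound on the relaxation time.

Section II describes the pore and its stationary state, and Section III the object at rest. Section IV derives the drag law. Section V treats its hydrodynamic limit.

## II. THE FLUID-FILLED NANO-PORE

The fluid occupies a periodic box $\mathbb T$. The pore axis is $z$, with unit vector $e$ and period $L$. The atomic mass and $k_BT$ equal one. There are $N_\alpha$ atoms of species $\alpha=A,B$, with $N_\alpha/N\to c_\alpha>0$ as the size parameter $N$ grows. A point $x\in X=\mathbb T\times\{A,B\}$ records position and species, and integrals over $X$ include the sum over species.

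The potential energy is
$$H=N\mathcal E(\mu),\qquad \mu=N^{-1}\sum_i\delta_{x_i}.$$
We assume that $\mathcal E$ is invariant under axial translations and smooth on the Sobolev space $H^{-\ell}(X)$ for all large $\ell$. The main example is $\mathcal E=\int W\,d\mu+\frac12\iint\Phi\,d\mu\,d\mu$, with smooth pair potentials $\Phi$ and a smooth $z$-independent wall potential $W$ that carves the pore out of the box.

The equations of motion are
$$dx_i=v_i\,dt,\qquad dv_i=[-\nabla_iH-(\Gamma v)_i+gf(x_i)]\,dt+\sqrt2\,(\Gamma^{1/2}dB)_i, \tag{2}$$
$$(\Gamma v)_i=\gamma_w(x_i)v_i+\frac1N\sum_jK(x_i,x_j)(v_i-v_j),$$
where $B$ is a standard Brownian motion.

The matrix $K(x,y)=K(y,x)$ is smooth, symmetric, nonnegative and invariant under joint axial translations. It is the momentum-conserving friction of dissipative particle dynamics [11]. The smooth $z$-independent function $\gamma_w$ pins the fluid at the wall. We require $\gamma_w\ge\gamma_0>0$, where $\gamma_0$ may be arbitrarily small, so that $\Gamma\ge\gamma_0$. The driving field is $f=f_\alpha e$. The choices $(f_A,f_B)=(1,0)$ and $(1,1)$ correspond to the two protocols of Ref. [2]. At $g=0$ the Gibbs measure, with configurational density $\psi\propto e^{-H}$, is stationary.

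We need one solvability result, for both the $N$-atom and the one-atom problem. Let $p$ be a smooth positive density on a finite union of flat tori. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of $p$ times the Maxwellian. A function $h(x,v)$ splits into orthogonal parts $h_n$ of Hermite degree $n$ in $v$, and $\|\nabla_vh\|^2=\sum_n n\|h_n\|^2$. If $b_0=0$, then
$$|(b,h)|\le\|b\|_*\|\nabla_vh\|,\qquad \|b\|_*^2=\sum_{n\ge1}\|b_n\|^2/n .$$

The streaming operator $\mathcal A=v\cdot\nabla+\nabla\ln p\cdot\nabla_v$ is antisymmetric and satisfies
$$\mathcal A(w\cdot v)=p^{-1}\,\mathrm{div}(pw)+\nabla w:(vv-I) \tag{3}$$
for a vector field $w(x)$. Put $\mathcal V=\{h:h,\nabla_vh\in L^2\}$ and $\mathcal W=\{h\in\mathcal V:\mathcal Ah\in\mathcal V'\}$. Call $h$ *regular* if it is smooth in $x$ and polynomial in $v$.

Let $\mathcal D$ be a symmetric form with $\gamma_0\|\nabla_vh\|^2\le\mathcal D(h,h)\le C\|\nabla_vh\|^2$, and put $\mathcal Th=\mathcal Ah+\mathcal D(h,\cdot)$. The following lemma adapts the theory of Albritton et al. [12].

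**Lemma.** *Regular functions are dense in $\mathcal W$, and $(\mathcal Th,h)=\mathcal D(h,h)$ on $\mathcal W$. The operator $\mathcal T$ is an isomorphism from $\mathcal W$, modulo locally constant functions, onto the elements of $\mathcal V'$ that annihilate such functions.*

*Proof.* Mollification in $x$ commutes with $v\cdot\nabla$, and the other term of $\mathcal A$ is bounded from $\mathcal V$ to $L^2$. So mollifications converge in $\mathcal W$. After mollification, Hermite truncations converge as well. This gives density, and hence $(\mathcal Ah,h)=0$.

Let $h_0$ have zero mean on each torus, and put $w=p^{-1}\nabla\Delta^{-1}(ph_0)$. Then $\|w\|_{H^1}\le C\|h_0\|$, and eq. (3) gives
$$\|h_0\|^2=-(\mathcal Ah,w\cdot v)-(h_2,\nabla w:(vv-I)).$$
Thus $\|h\|_{\mathcal W}\le C(\|\mathcal Th\|_{\mathcal V'}+\|\nabla_vh\|)$. Together with $\gamma_0\|\nabla_vh\|^2\le(\mathcal Th,h)$, this shows that $\mathcal T$ is bounded below.

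If $k\in\mathcal V$ annihilates the range, then $\mathcal Ak=\mathcal D(k,\cdot)$, so $k\in\mathcal W$ and $\mathcal D(k,k)=0$. Hence $\nabla_vk=0$ and $\mathcal Ak=0$, and $k$ is locally constant. ∎

The process (2) is hypoelliptic and controllable, and the kinetic energy is a Lyapunov function. It therefore has a unique stationary state [13], whose average we denote by $\langle\cdot\rangle_g$.

Take $p=\psi$ and $\mathcal D_N(h,k)=(\nabla_vh,\Gamma\nabla_vk)$. A density $1+\varphi$ relative to the Gibbs measure is stationary when
$$\mathcal T_N\varphi=g\sum_if(x_i)\cdot(v_i-\nabla_{v_i})(1+\varphi).$$
The operator on the right is bounded from $L^2$ to $\mathcal V'$, and its range annihilates constants. By the Lemma, a Neumann series solves the equation for small $g$. The same bound shows that the evolution acts on $L^2$, so this solution is the stationary state. At fixed $N$ we obtain
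$$\varphi=g\varphi^{(1)}+O(g^2),\qquad \mathcal T_N\varphi^{(1)}=\sum_if(x_i)\cdot v_i . \tag{4}$$

## III. STATIC DROPLETS AND BUBBLES

The equilibrium profiles minimize the free energy $\int\rho\ln\rho+\mathcal E(\rho)$ at fixed masses $c_\alpha$. They are smooth and positive, with $\rho\propto e^{-\mathcal E'(\rho)}$ for each species. Let $A$ be the species enriched in the object, whether the object is dense or rarefied, and put $m(\mu)=\int e^{2\pi iz/L}d\mu^A$. We assume that there is a well-defined object:

**(H)** *The minimizers are the axial translates of one profile $\rho$, and $m(\rho)\neq0$.*

We choose the translate with $m(\rho)>0$. No assumption is made on metastable states or on the second variation of the free energy.

The position of the object is $Z=(L/2\pi)\arg m(\mu)$. Let $\chi\in[0,1]$ be a smooth function of $|m(\mu)|$ that equals one near $m(\rho)$ and vanishes near zero. The co-moving coordinates are $y_i=x_i-Ze$. Both $\nabla_j\chi$ and $\chi\nabla_jZ$ are $O(1/N)$.

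By the theorems of Sanov and Varadhan, $\mu$ concentrates on the minimizers under $\psi$ [14]. Hence $N^{-1}\sum_i\delta_{y_i}\to\rho$ in probability, and $\chi=1$ with probability tending to one. Below, a function of the positions is called $o(1)$ if it is bounded and tends to zero in probability, uniformly in the atom index.

Let $\mu^i$ be $\mu$ with atom $i$ removed, and let $Z_i$ and $\chi_i$ be computed from $\mu^i$. The conditional density of $x_i$ given all other positions is
$$\pi_i(x)\propto\exp\Big[-\int_0^1\mathcal E'\big(\mu^i+t\delta_x/N\big)(x)\,dt\Big].$$
We normalize it to the mass $c_\alpha$ of the atom's species. It is bounded below, and the smoothness of $\mathcal E$ gives
$$\|\pi_i-\rho(\cdot-Z_ie)\|_{C^1}=o(1),\qquad \nabla_j\pi_i=O(1/N)\quad(j\ne i). \tag{5}$$
Likewise, $-\nabla_iH=\nabla\ln\rho(y_i)+o(1)$.

We give two families that satisfy (H).

The first has an arbitrary wall potential and the pair potential $J\cos(2\pi(z-z')/L)$ between unlike atoms, with $J>0$ and $J^2c_Ac_B>4$. Under this condition the axially uniform state is unstable. In any other critical state the first Fourier modes of the two species are antiparallel, with amplitudes
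$$a_A=c_A\mathcal R(Ja_B),\qquad a_B=c_B\mathcal R(Ja_A),\qquad \mathcal R=I_1/I_0 .$$
The Bessel ratio $\mathcal R$ is increasing and strictly concave on $(0,\infty)$, with $\mathcal R'(0)=1/2$ [15]. There is thus exactly one positive solution.

The second family realizes any prescribed smooth positive profile $\rho$ with $m(\rho)>0$, by means of many-body forces:
$$\mathcal E(\mu)=-\chi\int\ln\rho(x-Ze)\,d\mu+(1-\chi)C_0 . \tag{6}$$
The free energy is then $\chi$ times the relative entropy with respect to $\rho(\cdot-Ze)$, plus $(1-\chi)(C_0+\int\mu\ln\mu)$. For large $C_0$ it is nonnegative and vanishes exactly on the translates of $\rho$.

## IV. GRAVITY DRIVEN MOTION OF DROPLETS AND BUBBLES

We now apply the Lemma on $X$, with $p=\rho$. Define
$$\bar\gamma(x)=\gamma_w(x)+\int K(x,y)\rho(y)\,dy,$$
$$Q(u)=\int\gamma_w\rho|u|^2+\frac12\iint\rho(x)\rho(y)\,[u(x)-u(y)]\cdot K(x,y)[u(x)-u(y)] .$$
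For $h$ with $h_1=u\cdot v$, put
$$\mathcal D(h,h)=Q(u)+\sum_{n\ge2}(\nabla_vh_n,\bar\gamma\nabla_vh_n).$$
With $\theta=\partial_z\ln\rho$, the drag law is the following problem for a function $h$ and a number $U$:
$$\mathcal Th=f\cdot v+U\theta,\qquad (h,\theta)=0 . \tag{7}$$
This is the linearized kinetic equation in the frame of the object, and $h_0$ is the change in chemical potential. The side condition says that the conservative forces have no axial resultant.

Problem (7) has exactly one solution, up to a constant in $h$ for each species. Indeed, $k=\mathcal T^{-1}\theta$ satisfies $(k,\theta)=\mathcal D(k,k)$. This is positive, since otherwise $\theta=v\cdot\nabla k_0$, which is impossible. So the side condition fixes $U$.

By eq. (3), the degree-zero part of (7) is
$$\mathrm{div}\,[\rho(u-Ue)]=0\quad\text{for each species.} \tag{8}$$
We call a field *admissible* if it satisfies eq. (8) for some $U$.

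**Theorem 1.** *Assume (H). The terminal speed satisfies*
$$\lim_{N\to\infty}\lim_{g\to0}\frac{\langle\chi\,dZ/dt\rangle_g}{g}=U .$$
*The velocity profile is $gu$, in the sense that for every smooth vector field $b$ on $X$,*
$$\lim_{N\to\infty}\lim_{g\to0}\frac1{gN}\Big\langle\chi\sum_ib(y_i)\cdot v_i\Big\rangle_g=\int\rho\,b\cdot u .$$

*Proof.* We construct an approximate solution of eq. (4) whose error has no part of degree zero.

*Step 1: a regular solution.* Approximate $h$ in $\mathcal W$ by a regular function. The defect $\delta=\rho^{-1}\mathrm{div}[\rho(u-Ue)]$ of the approximation is smooth and small in $L^2$. Subtracting $\rho^{-1}\nabla\Delta^{-1}(\rho\delta)$ from $u$ removes it, at a cost $C\|\delta\|$ in $\mathcal W$. Subtracting a small multiple of $\theta$ from $h_0$ restores the side condition.

We thus have a regular function within $\varepsilon$ of the solution, for which eq. (8) and $(h,\theta)=0$ hold exactly. Until the end of the proof we denote it by $h=h_0+u\cdot v+h_+$, where $h_+$ has degree at least two. The residual $r=\mathcal Th-f\cdot v-U\theta$ is regular, with $r_0=0$ and $\|r\|_*\le C\varepsilon$.

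*Step 2: a flow that preserves the Gibbs measure.* Let $j=\rho(u-Ue)$, and define
$$w_i=Ue+\chi_i\,\frac{j(x_i-Z_ie)}{\pi_i(x_i)} . \tag{9}$$
The product of $\psi$ and the second term equals $j(x_i-Z_ie)$ times a factor independent of $x_i$. Its divergence in $x_i$ vanishes, because $Z_i$ does not depend on $x_i$ and $\mathrm{div}\,j=0$. The first term is a translation, which preserves $\psi$. Therefore, for every $N$ and every configuration,
$$\sum_i\mathrm{div}_i(\psi w_i)=0 . \tag{10}$$
By eq. (5),
$$w_i=u(y_i)+o(1),\qquad \nabla_iw_i=\nabla u(y_i)+o(1),\qquad \nabla_jw_i=O(1/N)\quad(j\ne i).$$

*Step 3: the trial function.* Put $F=F_0+F_1+F_+$, where
$$F_0=\chi\sum_ih_0(y_i),\qquad F_1=\sum_iw_i\cdot v_i,\qquad F_+=\chi\sum_ih_+(y_i,v_i).$$
Call a function *negligible* if it has no degree-zero part and its squared norm is $o(N)$, and write $\simeq$ for equality up to such a function.

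The velocities are independent Gaussians. If $P$ and $P'$ are polynomials with zero mean, orthogonality shows that two kinds of sums are negligible:

- (a) $\sum_ia_iP(v_i)$, with $a_i=o(1)$;
- (b) $\sum_{i\ne j}a_{ij}P(v_i)P'(v_j)$, with $a_{ij}=O(1/N)$.

First, $\mathcal T_NF_0=\sum_jv_j\cdot\nabla_jF_0$, where
$$\nabla_jF_0=\chi\nabla h_0(y_j)-\chi\nabla_jZ\sum_i\partial_zh_0(y_i)+\nabla_j\chi\sum_ih_0(y_i).$$
The last term is $o(1)$. So is the middle one, because $N^{-1}\sum_i\partial_zh_0(y_i)$ tends to $\int\rho\,\partial_zh_0=-(h,\theta)=0$. By (a),
$$\mathcal T_NF_0\simeq\chi\sum_i(\mathcal Th_0)(y_i,v_i).$$

Next, eqs. (3) and (10) give the exact identity
$$\mathcal T_NF_1=\sum_{i,j}\nabla_jw_i:(v_jv_i-\delta_{ij}I)+\sum_i(\Gamma w)_i\cdot v_i .$$
The terms with $i\ne j$ are of type (b). Also,
$$(\Gamma w)_i=\bar\gamma(y_i)u(y_i)-\int K(y_i,y)u(y)\rho(y)\,dy+o(1).$$
By (a) and eq. (8),
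$$\mathcal T_NF_1\simeq\chi\sum_i\big[\mathcal T(u\cdot v)-U\theta\big](y_i,v_i).$$

Finally, consider $F_+$. Differentiating $\chi$ or $Z$ produces terms $v_jP(v_i)$ with coefficients $O(1/N)$, where $P$ has degree at least two. They are of type (b) for $i\ne j$ and of type (a) for $i=j$. The off-diagonal friction gives $\chi\sum_{i\ne j}v_i\cdot\Gamma_{ij}\nabla_vh_+(y_j,v_j)$, which is of type (b). In the remaining terms we replace $-\nabla_iH$ by $\nabla\ln\rho(y_i)$ and $\Gamma_{ii}$ by $\bar\gamma(y_i)$, with errors of type (a). Hence
$$\mathcal T_NF_+\simeq\chi\sum_i(\mathcal Th_+)(y_i,v_i).$$

Adding the three contributions and using eq. (4), we find
$$\mathcal T_N(F-\varphi^{(1)})\simeq\chi\sum_ir(y_i,v_i).$$

*Step 4: the energy estimate.* By orthogonality, the right side has squared $*$-norm $N(\|r\|_*^2+o(1))$. Pairing the equation with $\Psi=F-\varphi^{(1)}$ and using $\Gamma\ge\gamma_0$ gives
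$$\|\nabla_v\Psi\|\le(C\varepsilon+o(1))\sqrt N .$$

Let $O=\sum_ib_i\cdot v_i$ with $b_i=b(y_i)+o(1)$. Then $|(O,\Psi)|\le C\sqrt N\|\nabla_v\Psi\|$, while
$$N^{-1}(O,F)=N^{-1}\sum_i\langle b_i\cdot w_i\rangle_0\to\int\rho\,b\cdot u .$$
Letting $\varepsilon\to0$ proves the second assertion.

The observable $N\chi\,dZ/dt$ has this form, with $b=\nabla\zeta$ and $\zeta=1_A\,L\sin(2\pi z/L)/(2\pi m(\rho))$. By eq. (8),
$$\int\rho\,u\cdot\nabla\zeta=U\int\rho\,\partial_z\zeta=U . \tag{11}$$
This proves the first assertion. ∎

Law (7) can be bracketed by two minimum-dissipation principles. Let $M=\int\rho f\cdot u$, which equals $\mathcal D(h,h)$. Let $S(w)$ be the symmetric part of $\nabla w$, and let $\gamma_*$ be the least eigenvalue of $\bar\gamma$. Then
$$\sup_w\Big[2\int\rho f\cdot w-Q(w)-\int\frac{\rho|S(w)|^2}{\gamma_*}\Big]\le M\le\sup_w\Big[2\int\rho f\cdot w-Q(w)\Big], \tag{12}$$
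where $w$ ranges over admissible fields, taken smooth on the left.

The upper bound follows from $M=2\int\rho f\cdot u-\mathcal D(h,h)$ and $\mathcal D(h,h)\ge Q(u)$. For the lower bound, write $h_2=\frac12G:(vv-I)$ with $G$ symmetric, and test eq. (7) with $w\cdot v$. Equation (3) and the side condition give
$$\int\rho f\cdot w=Q(u,w)-\int\rho\,G:S(w).$$
Since $M\ge Q(u)+\int\rho\gamma_*|G|^2$, the inequality $2ab\le a^2+b^2$ yields the claim.

The right side of (12) is a nonlocal Stokes problem that involves only the static profile and the friction. The extra term on the left is the kinetic contribution to the viscosity.

## V. THE HYDRODYNAMIC FORM OF THE DRAG

We fix a circular pore of radius $a$ inside the box, and a sphere of radius $R<\min(a,L/2)$ centred on its axis. Let $s\to0$ be the molecular scale.

Inside the pore, farther than $s$ from the wall, we take
$$\rho_\alpha=P_\alpha(t),\qquad t=(|x|-R)/s .$$
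Here $P_\alpha$ is any smooth positive function equal to $\rho^{\rm in}_\alpha$ for $t\le-1$ and to $\rho^{\rm out}_\alpha$ for $t\ge1$. Depletion or adsorption at the interface is thus allowed. The two phases differ in composition, meaning that $\rho^{\rm in},\rho^{\rm out}\in\mathbb R^2$ are linearly independent, and $\rho_A^{\rm in}>\rho_A^{\rm out}$.

Elsewhere $\rho$ is smooth, independent of $z$, bounded between positive constants, and has gradient $O(1/s)$. Then $m(\rho)$ has a positive limit, and eq. (6) provides forces that satisfy (H) for each small $s$.

The friction is
$$K=s^{-4}\kappa(|r|/s)\,\hat r\hat r,\qquad \gamma_w=\omega/s+s^2,$$
where $r=x-y$. The weight $\kappa\ge0$ is nonzero, supported in $[0,1]$, and such that $K$ is smooth. The smooth $z$-independent function $\omega\ge0$ vanishes exactly on the closed pore.

With $\kappa_l=\int\kappa(|r|)|r|^l\,d^3r$ and the total density $n$ of a phase, define
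$$\eta=\eta_c+\eta_k,\qquad \eta_c=\frac{n^2\kappa_2}{30},\qquad \eta_k=\frac3{2\kappa_0}. \tag{13}$$
Then $s\eta$ is the viscosity that Marsh, Backx and Ernst found from kinetic theory [16]. We regard $\eta$ as a piecewise constant function.

Let $\mathcal K$ be the space of divergence-free, axially periodic $H^1$ fields $u$ that vanish outside the pore and satisfy $(u-Ue)\cdot\hat x=0$ on the sphere for some $U$. Let $u_H$, with speed $U_H$, be the unique maximizer on $\mathcal K$ of
$$I(u)=2\int\mathbf b\cdot u-\int2\eta|S(u)|^2 .$$
The force density $\mathbf b$ is $\sum_\alpha\rho_\alpha^{\rm in}f_\alpha e$ inside the sphere and $\sum_\alpha\rho_\alpha^{\rm out}f_\alpha e$ outside. This is the Stokes problem for a fluid sphere in the periodic pore, with no slip at the wall and with continuous velocity and tangential stress at the interface. Its counterpart in an unbounded fluid gives eq. (1).

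**Theorem 2.** *As $s\to0$, the solution of eq. (7) satisfies $sU\to U_H$, and $su_\alpha\to u_H$ weakly in $L^2$ for both species.*

*Proof.* We bound $sM$ from both sides, in the manner of nonlocal-to-local variational limits [17].

*Step 1: the lower bound.* Smooth members of $\mathcal K$ that vanish near the wall are dense in $\mathcal K$. To see this, contract a field transversally, preserving its divergence, and mollify it. The resulting error $\delta$ in the normal component on the sphere is smooth, has zero mean, and is small in $H^{1/2}$. Extend the tangential field $\hat x\times\nabla_S\Delta_S^{-1}\delta$, built from the surface gradient and Laplacian, to a smooth field that is supported near the sphere and small in $H^2$. Subtracting its curl removes the error.

Fix such a smooth $u$, and put $w=u-Ue$. This field is not admissible, since $w_r$ vanishes only in the middle of the interface. Let $\xi$ be a smooth field that equals $\hat x$ near the sphere and is supported in a thin fixed shell. The field $w^*=\mathrm{curl}(w\times\xi)$ is divergence free, and $w_r^*=\partial_rw_r$ on the sphere. Define $q_\alpha$ by
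$$P_\alpha(t)q_\alpha(t)=\beta^{\rm in}\rho^{\rm in}_\alpha-\int_{-1}^t\tau P_\alpha'(\tau)\,d\tau .$$
By linear independence, we can choose $\beta^{\rm in}$ and $\beta^{\rm out}$ so that
$$\beta^{\rm in}\rho_\alpha^{\rm in}-\beta^{\rm out}\rho^{\rm out}_\alpha=\int\tau P'_\alpha\,d\tau\quad\text{for both }\alpha .$$
Then $q_A=q_B$ is constant on either side of the interface. Physically, the excess carried along the interface is returned by a common flow of the two species.

Put $d_\alpha=sq_\alpha w^*$. The divergence of $\rho_\alpha(w+d_\alpha)$ vanishes outside the layer $|t|\le1$. In the layer it is
$$s^{-1}P'_\alpha w_r-tP'_\alpha w_r^*+O(s)=O(s).$$
Its $L^2$ norm is therefore $O(s^{3/2})$. We remove it by adding
$$d'_\alpha=-\rho_\alpha^{-1}\nabla\Delta^{-1}\mathrm{div}[\rho_\alpha(w+d_\alpha)],$$
which satisfies $\|d'\|=O(s^{3/2})$ and $\|\nabla d'\|=O(s^{1/2})$. The field $u+d+d'$ is admissible.

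Both corrections cost nothing in the limit. For $|x-y|\le s$, the difference $d_\alpha(x)-d_\beta(y)$ is $O(s)$ within $2s$ of the sphere and $O(s^2)$ elsewhere. Hence $Q(d)/s=O(s)$. Also $\|\nabla d\|^2=O(s)$, and $Q(d')/s\le Cs^{-2}\|d'\|^2=O(s)$.

For traceless symmetric $S$, the angular average of $(\hat r\cdot S\hat r)^2$ is $2|S|^2/15$. Taylor expansion thus gives $Q(u)/s\to\int2\eta_c|S(u)|^2$. Moreover, $s\gamma_*$ is bounded below and tends to $n\kappa_0/3$ in each phase. Inserting $(u+d+d')/s$ in the left side of (12), and using density, we get
$$\liminf sM\ge I(u_H).$$

*Step 2: compactness.* Let $\tilde h=sh$ and $\tilde u=su$ be the rescaled solution of eq. (7). Then
$$sM=\mathcal D(\tilde h,\tilde h)/s=\int\rho f\cdot\tilde u .$$
In $Q$, bound the densities below by a constant and pass to Fourier series. The matrix $\int\kappa\,\hat r\hat r\,(1-\cos k\cdot r)\,d^3r$ is at least $c\min(|k|^2,1)$, as follows from its expansion at small $k$, its positivity for $k\ne0$, and its limit at large $k$. With $\bar u=(\tilde u_A+\tilde u_B)/2$, we obtain
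$$\frac{Q(\tilde u)}s\ge c\Big[\sum_k\min(|k|^2,s^{-2})|\bar u_k|^2+s^{-2}\|\tilde u_A-\tilde u_B\|^2+s^{-2}\int\omega|\tilde u|^2\Big].$$
Thus $\|\tilde u\|^2\le CsM\le C'\|\tilde u\|$, and both $\tilde u$ and $sM$ are bounded.

Along a subsequence, the two species have a common weak limit $u^0\in H^1$. The last term of the inequality shows that $\tilde u\to0$ in $L^1$ outside the pore, so $u^0$ vanishes there. By eq. (11), $sU$ converges to some $U^0$. Passing to the limit in eq. (8) gives $\mathrm{div}\,u^0=0$ in each phase, and $(\rho_A^{\rm in}-\rho_A^{\rm out})(u^0-U^0e)\cdot\hat x=0$ on the sphere. Hence $u^0\in\mathcal K$.

*Step 3: the upper bound.* Let $\Theta$ be a smooth, symmetric, traceless tensor field, compactly supported in the pore and away from the sphere. In the pair part of $Q$, use $a^2\ge2ab-b^2$ with
$$a=\hat r\cdot[\tilde u(x)-\tilde u(y)],\qquad b=|r|\,\hat r\cdot\Theta\big(\tfrac{x+y}2\big)\hat r .$$
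The cross term is linear in $\tilde u$. Expanding $\Theta$ about $x$ shows that, after division by $s$, it tends to $-4\int\eta_c\,u^0\cdot\mathrm{div}\,\Theta$. Therefore
$$\liminf Q(\tilde u)/s\ge\int2\eta_c\,[2S(u^0):\Theta-|\Theta|^2].$$

For the kinetic part, test eq. (7) with
$$k=-\frac{3s}{2\kappa_0n}\,\Theta:(vv-I).$$
This gives $\mathcal D(\tilde h,k)=(\tilde h,\mathcal Ak)$. Since $\rho$ is locally constant on the support of $\Theta$, the function $\mathcal Ak$ is the sum of $-3s\,v\cdot\mathrm{div}\,\Theta/(\kappa_0n)$ and a term of degree three and size $O(s)$. Also $\|\tilde h_3\|=O(s)$, because $\gamma_*\ge c/s$. Hence
$$\mathcal D(\tilde h,k)/s\to\int2\eta_kS(u^0):\Theta,\qquad \mathcal D(k,k)/s\to\int2\eta_k|\Theta|^2 .$$

Now use $\mathcal D(\tilde h,\tilde h)\ge Q(\tilde u)+2\mathcal D(\tilde h,k)-\mathcal D(k,k)$ and take the supremum over $\Theta$. This yields
$$\liminf\mathcal D(\tilde h,\tilde h)/s\ge\int2\eta|S(u^0)|^2 .$$
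Since $sM=2\int\rho f\cdot\tilde u-\mathcal D(\tilde h,\tilde h)/s$, we have $\limsup sM\le I(u^0)$. Step 1 then forces $u^0=u_H$ and $U^0=U_H$. The limit does not depend on the subsequence. ∎

Theorems 1 and 2 together lead from the equations of motion (2) to the hydrodynamic terminal speed, with the limits taken in the order time $\to\infty$, $g\to0$, $N\to\infty$, $s\to0$. They cover both driving protocols, every ratio of the two densities, and every $R<\min(a,L/2)$. In this model, therefore, neither low density nor confinement by itself spoils the hydrodynamic description, provided that the Stokes problem is solved in the pore. When the molecular scale is not small, eq. (7) takes its place.

The results have definite limits. They concern soft mean-field forces, so they do not apply directly to the Lennard-Jones fluid of Ref. [2] and do not account for the particular bubble speed reported there. They are linear in $g$ and do not describe shape distortion at strong driving. For general pair potentials, hypothesis (H) and the spherical profile of Section V remain assumptions about the equilibrium state. We have verified (H) for the two families of Section III, and the spherical profile only for the second.

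## REFERENCES

[1] J. Hadamard, C. R. Acad. Sci. **152**, 1735 (1911); W. Rybczyński, Bull. Acad. Sci. Cracovie A, 40 (1911).

[2] N. Sushko and M. Cieplak, arXiv:cond-mat/0105112.

[3] G. Drazer, J. Koplik, A. Acrivos and B. Khusid, arXiv:cond-mat/0206235 and cond-mat/0406291.

[4] J. B. Bell, A. Nonaka and A. L. Garcia, arXiv:2411.09855.

[5] M. Itami and S. Sasa, J. Stat. Phys. **161**, 532 (2015).

[6] S. Bastea, R. Esposito, J. L. Lebowitz and R. Marra, arXiv:cond-mat/0208421; G. Manzi and R. Marra, arXiv:cond-mat/0503753.

[7] L. Bertini, G. Giacomin and C. Poquet, Probab. Theory Relat. Fields **160**, 593 (2014); E. Luçon and C. Poquet, Ann. Inst. H. Poincaré Probab. Stat. **53**, 1196 (2017).

[8] M. G. Delgadino, R. S. Gvalani and G. A. Pavliotis, arXiv:2001.03920.

[9] R. Gastaldello, G. A. Pavliotis, G. Stoltz and U. Vaes, arXiv:2607.15896.

[10] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

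[11] P. Español and P. Warren, Europhys. Lett. **30**, 191 (1995).

[12] D. Albritton, S. Armstrong, J.-C. Mourrat and M. Novack, Anal. PDE **17**, 1953 (2024).

[13] J. C. Mattingly, A. M. Stuart and D. J. Higham, Stoch. Proc. Appl. **101**, 185 (2002); M. Sachs, B. Leimkuhler and V. Danos, Entropy **19**, 647 (2017). For expansions in the driving force, see A. Iacobucci, S. Olla and G. Stoltz, arXiv:1702.03685.

[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998); J. Messer and H. Spohn, J. Stat. Phys. **29**, 561 (1982).

[15] P. A. Pearce, J. Stat. Phys. **25**, 309 (1981).

[16] C. A. Marsh, G. Backx and M. H. Ernst, Phys. Rev. E **56**, 1676 (1997).

[17] T. Mengesha and Q. Du, Nonlinearity **28**, 3999 (2015).
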